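\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newcommand{\ep}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Approximation Schemes for Routing and Clustering Under the Original
Definition of Highway Dimension, and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has small highway dimension if, in every ball of radius $cr$, a few
vertices meet all shortest paths longer than $r$. The parameter was introduced
with $c=4$, but the known approximation schemes need $c>4$. We show that the
true threshold is $2$.

For every $c>2$ we obtain polynomial-time approximation schemes for
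{\sc Traveling Salesman}, for {\sc Bounded-Capacity Vehicle Routing} with any
number of depots, and for {\sc $k$-Median} and {\sc $k$-Means} with $k$ part
of the input. We also obtain a fixed-parameter scheme for {\sc $k$-Center}.
These results hold under one metric condition that is implied by the
definitions of highway dimension of 2010, 2011, 2016, 2018 and 2025. For every
$c<2$, the two routing problems are APX-hard in graphs of highway dimension
two.

Some of the schemes are new even when $c>4$. In particular, the exponent in the
running time for {\sc $k$-Median} and {\sc $k$-Means} is an absolute constant.
The main tool is a random embedding into graphs of constant treewidth in which
each ball, at its own scale, is almost undistorted with high probability.
\end{abstract}

\section{Introduction}

In a road network, the long shortest paths of a region pass through a few
junctions. Abraham, Fiat, Goldberg and Werneck~\cite{afgw} turned this
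observation into a graph parameter. Throughout, $G=(V,E)$ is a connected
undirected graph with $n$ vertices and positive edge lengths, $d$ is its
shortest-path metric, and $B(v,r)=\{u: d(u,v)\le r\}$.

\begin{definition}\label{def:hd}
The \emph{$c$-highway dimension} of $G$ is the least $\eta$ such that, for all
$v\in V$ and $r>0$, some $\eta$ vertices meet every shortest path that has
length more than $r$ and lies in $B(v,cr)$.
\end{definition}

The original definition has $c=4$. Raising $c$ strengthens the assumption, and
an arbitrarily small increase can change the dimension from $1$ to
$\Omega(n)$~\cite{ffkp}. The approximation schemes of Feldmann, Fung,
K\"onemann and Post~\cite{ffkp}, of Becker, Klein and Saulpic~\cite{bks}, and
of their successors assume $c>4$. The relaxed definition of Feldmann and
Filtser~\cite{ff} also uses balls of radius larger than $4r$. So these schemes
do not cover the class for which the parameter was introduced. Nor do they
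cover the definition of 2011~\cite{adfgw11}, as the appendix of~\cite{bks}
points out.

We remove this restriction by working with the following weaker condition.
Call $y$ a \emph{$\delta$-hub} for the pair $\{u,w\}$ if
$d(u,y)+d(y,w)\le(1+\delta)d(u,w)$.

\begin{definition}\label{def:ah}
Let $0<\alpha<1$ and $h:(0,1]\to\mathbb N$. We call $G$ an
\emph{$(\alpha,h)$-graph} if, for all $\delta\in(0,1]$, $v\in V$ and $r>0$,
there is a set $H_\delta(v,r)$ of at most $h(\delta)$ vertices that contains a
$\delta$-hub for every pair $\{u,w\}$ with $u\in B(v,r)$ and
$\alpha r<d(u,w)\le r$.
\end{definition}

A graph of $c$-highway dimension $\eta$ with $c>2$ is a $(2/c,\eta)$-graph.
The other definitions give $\alpha=1/2$. (See Appendix~\ref{sec:defs}.)

\subsection{New approximation schemes}

All algorithms below are randomized and succeed with probability at least
$1/2$. We write $\poly$ for a polynomial in the input size whose degree is an
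absolute constant. Section~\ref{sec:prelims} explains how the sets
$H_\delta(v,r)$ are obtained.

\subsubsection*{Vehicle routing}

An instance of {\sc Bounded-Capacity Vehicle Routing} has a constant capacity
$Q$, a set $S$ of depots, and clients with indivisible demands in
$\{1,\dots,Q\}$. A tour starts at a depot, ends at a possibly different depot,
and serves demand at most $Q$. The goal is to serve all clients by tours of
least total length.

\begin{theorem}\label{thm:vrp}
For fixed $\alpha,h,Q$ and $\ep>0$, there is a polynomial-time
$(1+\ep)$-approximation for {\sc Bounded-Capacity Vehicle Routing} in
$(\alpha,h)$-graphs, with any number of depots.
\end{theorem}

The scheme of~\cite{bks} needs $c>4$ and a constant number of depots. When the
capacity is part of the input we do not obtain polynomial time. We do extend
the known quasi-polynomial schemes~\cite{js,ffkp} to the larger class.

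\begin{theorem}\label{thm:qptas}
For fixed $\alpha,h$ and $\ep>0$, there are quasi-polynomial-time
$(1+\ep)$-approximations in $(\alpha,h)$-graphs for single-depot, unit-demand
vehicle routing with arbitrary capacity, and for {\sc Steiner Tree}.
\end{theorem}

\subsubsection*{{\sc $k$-Median}, {\sc $k$-Means} and {\sc $k$-Center}}

In these problems we choose $k$ vertices as centers and measure the distance
from each vertex to its nearest center. The objectives are, respectively, the
sum, the sum of squares, and the maximum of these distances.

\begin{theorem}\label{thm:median}
In $(\alpha,h)$-graphs, {\sc $k$-Median} and {\sc $k$-Means} have
$(1+\ep)$-approximations running in time $f(\alpha,h,\ep)\cdot\poly$, where
$k$ is part of the input.
\end{theorem}

For $c>4$, earlier schemes either have a factor depending on $k$~\cite{bks} or
have a degree depending on $\ep$ and the highway dimension~\cite{fs}.
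Theorem~\ref{thm:median} has neither.

\begin{theorem}\label{thm:center}
In $(\alpha,h)$-graphs, {\sc $k$-Center} has a $(1+\ep)$-approximation running
in time $f(\alpha,h,\ep,k)\cdot\poly$.
\end{theorem}

Feldmann's $3/2$-approximation~\cite{feldmann} is for the definition of 2011.
Theorem~\ref{thm:center} improves that ratio under the same definition.

\subsubsection*{{\sc Traveling Salesman}}

We allow a set of terminals, and ask for a shortest closed walk through them.

\begin{theorem}\label{thm:tsp}
In $(\alpha,h)$-graphs, {\sc Traveling Salesman} has a $(1+\ep)$-approximation
running in time $f(\alpha,h,\ep)\cdot\poly$.
\end{theorem}

\subsubsection*{The threshold}

Theorems~\ref{thm:vrp}--\ref{thm:tsp} apply to every $c>2$. For the routing
problems the constant $2$ cannot be lowered.

\begin{theorem}\label{thm:hard}
There are constants $\ep_0>0$ and $Q_0$ such that, for every $c<2$, it is
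NP-hard to approximate {\sc Traveling Salesman}, or vehicle routing with
capacity $Q_0$, within $1+\ep_0$ in graphs of $c$-highway dimension at most
$2$.
\end{theorem}

We leave open the single value $c=2$.

\subsection{New metric embedding results}

A \emph{host graph} for $U\subseteq V$ is a graph $H$ whose vertex set
contains $U$, together with a map $\pi:V(H)\to V$ that fixes $U$, such that
each edge $xy$ has length $d(\pi x,\pi y)$. Thus
$d(\pi x,\pi y)\le d_H(x,y)$, and solutions in $H$ map back to $G$ at no extra
cost.

From now on, implicit constants may depend on $\alpha$. Put
\[
\kappa(\delta)=\Theta\big(h(\delta)^2\log^2(2/\delta)\big),\qquad
\kappa(\delta)\ge4,
\]
with the constant given by Lemma~\ref{lem:town}. In the next two theorems
$\kappa=\kappa(\delta)$, where $\delta=\min\{\ep/3,\ \alpha^{-1/3}-1\}$.

\begin{theorem}\label{thm:embed}
Given an $(\alpha,h)$-graph and $\ep,p\in(0,1/2]$, one can sample in
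polynomial time a host graph $H$ for $V$, with a tree decomposition of width
$(\log\kappa/(\ep p))^{O(\log\kappa)}$, that has the following property. For
each $u\in V$ and $r\ge0$, with probability at least $1-p$,
\[
d_H(u,w)\le d(u,w)+\ep r\qquad\text{for all }w\in B(u,r).
\]
\end{theorem}

The width depends neither on $n$ nor on the aspect ratio. In the embedding
of~\cite{bks}, the error is measured against the distance to a set of roots,
and the width grows with the number of roots. Theorem~\ref{thm:embed} has no
roots, which is why it can handle many depots and many centers. With other
parameters, the same construction controls expected distances.

\begin{theorem}\label{thm:expected}
Given an $(\alpha,h)$-graph, a ball $B(v,\rho)$, $\ep\in(0,1/2]$ and
$0<\mu\le\rho/2$, one can sample in polynomial time a host graph $H$ for the
ball, with a tree decomposition of width
$(\log(\rho/\mu)\log\kappa/\ep)^{O(\log\kappa)}$, such that
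$\E\,d_H(u,w)\le(1+\ep)d(u,w)+\mu$ for all $u,w\in B(v,\rho)$.
\end{theorem}

Taking $\mu$ to be $\ep$ times the smallest distance gives expected distortion
$1+2\ep$ with treewidth polylogarithmic in the aspect ratio. This was proved
in~\cite{ffkp} for $c>4$.

\subsection{Related Work}

\subsubsection*{Metric embeddings}

Feldmann et al.~\cite{ffkp} introduced \emph{towns}, which are small clusters
that lie far from all other vertices. They obtain towns from locally sparse
shortest-path covers at the scales $(c/4)^i$, which requires $c>4$. We borrow
the notion but derive it differently. We apply the definition twice, first
around the center of a ball and then around each hub found there
(Lemma~\ref{lem:town}). The rest of our embedding follows Talwar's hierarchy
of portals for doubling metrics~\cite{talwar}, and uses the random partition
of C\u{a}linescu, Karloff and Rabani~\cite{ckr}.

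\subsubsection*{Routing}

For $c>4$, Becker, Klein and Saulpic~\cite{bks} gave a polynomial-time scheme
for bounded capacity, and Cohen-Addad, Filtser, Klein and Le~\cite{cfkl} gave
an efficient one. Jayaprakash and Salavatipour~\cite{js} handled arbitrary
capacity in quasi-polynomial time. For arbitrary capacity in the Euclidean
setting, see Sitters~\cite{sitters} and the recent polynomial-time scheme of
Friggstad et al.~\cite{fgmrs}.

Feldmann and Filtser~\cite{ff} gave a scheme for {\sc Traveling Salesman}
under their definition. Our proof of Theorem~\ref{thm:tsp} shares its plan
with theirs and with that of Bartal, Gottlieb and Krauthgamer~\cite{bgk}: split
off dense regions until a doubling metric remains. Our towns can be almost as
wide as their distance to the hubs, so they cannot be treated as points.

\subsubsection*{Clustering}

Feldmann and Saulpic~\cite{fs} gave polynomial-time schemes for
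{\sc $k$-Median} and {\sc $k$-Means} when $c>4$. They build on the treatment of
badly cut clients and centers by Cohen-Addad, Feldmann and
Saulpic~\cite{cfs}, which we also use in Section~\ref{sec:median}. The rounded
dynamic program of Section~\ref{sec:dp} follows Katsikarelis, Lampis and
Paschos~\cite{klp}.

\subsection{Paper Outline}

Section~\ref{sec:prelims} fixes conventions and states the results we cite.
Section~\ref{sec:towns} finds the towns, and Section~\ref{sec:embed} proves
the two embedding theorems. Sections~\ref{sec:vrp}, \ref{sec:clustering}
and~\ref{sec:tsp} treat vehicle routing, clustering and
{\sc Traveling Salesman}. Section~\ref{sec:hard} proves the lower bound.

\section{Preliminaries}\label{sec:prelims}

We write $d(u,X)=\min_{y\in X}d(u,y)$, and $d_{\min}$ for the smallest
distance between distinct vertices. We use the standard notions of tree
decomposition and treewidth. A metric has \emph{doubling constant} $M$ if each
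ball is covered by $M$ balls of half its radius.

It suffices to reach expected cost $(1+O(\ep))\OPT$ for small $\ep$. A
feasible solution costs at least $\OPT$, so Markov's inequality and a
rescaling of $\ep$ then give the theorems.

\subsection{Hub Sets}

A $\delta$-hub for a pair in Definition~\ref{def:ah} lies in $B(v,3r)$, so we
assume $H_\delta(v,r)\subseteq B(v,3r)$. Following~\cite{ff}, we state running
times assuming that these sets can be computed in time $\poly$.

For the definitions that ask for all shortest paths to be hit, this is not an
extra assumption. Break ties between shortest paths consistently. The chosen
paths form a set system of VC-dimension at most two~\cite{adfgw11}, so a
hitting set of size $O(\eta\log 2\eta)$ can be found in time
$\poly$~\cite{bg}. In general, exhaustive search finds $H_\delta(v,r)$ in time
$n^{h(\delta)}\poly$, so all the polynomial-time schemes stay polynomial
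without the assumption.

\subsection{Cited Results}

\begin{enumerate}[label=(F\arabic*),noitemsep]
\item\label{f:vrp} Single-depot vehicle routing with capacity $Q$ is solvable
exactly in time $N^{O(\omega Q)}$ in $N$-vertex graphs of treewidth
$\omega$~\cite{bks}.
\item\label{f:js} In such graphs, unit-demand vehicle routing with arbitrary
capacity has a $(1+\ep)$-approximation running in time
$N^{(\omega\log N/\ep)^{O(1)}}$~\cite{js}, and {\sc Steiner Tree} is solvable
exactly in time $2^{O(\omega\log\omega)}\poly$~\cite{book}.
\item\label{f:bh} A tree decomposition of width $\omega$ can be turned, in
time $\poly$, into a binary one of width at most $3\omega+2$ and depth
$O(\log N)$~\cite{bh}.
\item\label{f:const} {\sc $k$-Median} and {\sc $k$-Means} have constant-factor
approximations in general metrics~\cite{gt}.
\item\label{f:tsp} In metrics of doubling constant $M$,
{\sc Traveling Salesman} has a randomized $(1+\ep)$-approximation running in
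time $f(M,\ep)\cdot\poly$~\cite{bgk,bbgh}.
\item\label{f:gap} For some $\gamma>0$, it is NP-hard to distinguish
Hamiltonian graphs on $N$ vertices from those whose vertices cannot be covered
by $\gamma N$ disjoint paths. This is the gap version of
$(1,2)$-TSP~\cite{py,almss}.
\end{enumerate}

\section{Towns}\label{sec:towns}

Put $\beta=\alpha^{1/3}$, and fix $\delta\in(0,1]$ with $1+\delta\le1/\beta$.
A set $X$ \emph{serves} a pair if it contains a $\delta$-hub for it. The
\emph{$X$-components} are the connected components of the graph on $V$ whose
edges are the pairs that $X$ does not serve. So $X$ serves every pair that has
exactly one vertex in a given $X$-component.

\begin{lemma}\label{lem:town}
For every $v\in V$ and $\rho>0$, one can compute a set $X=X(v,\rho)$ of at
most $\kappa(\delta)$ vertices, with
$v\in X\subseteq B(v,24\rho/(\alpha\delta))$, that has the following property.
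If $u\in B(v,\rho)$ and $d(u,X)>\beta\rho$, then the $X$-component of $u$ lies
in $B(u,\alpha\rho)$.
\end{lemma}

\begin{proof}
Let $g=\beta^2-\alpha>0$. Let $\mathcal R$ be the set of numbers
$\rho\beta^j$, $j\in\mathbb Z$, that lie in $[g\rho,\,4\rho/(\alpha\delta)]$.
Then $\rho\in\mathcal R$ and $|\mathcal R|=O(\log(2/\delta))$. Define
\[
H(y)=\bigcup_{r\in\mathcal R}H_\delta(y,r),\qquad X_1=\{v\}\cup H(v),\qquad
X=X_1\cup\bigcup_{y\in X_1}H(y).
\]
The bounds on the size and location of $X$ follow. We use two observations
about a pair $\{p,q\}$ at distance $\ell$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\ell>4\rho/\delta$ and $p\in B(v,2\rho)$, then $v$ is a $\delta$-hub
for the pair. Indeed, $d(p,v)+d(v,q)\le\ell+4\rho$.
\item If $g\rho\le\ell\le4\rho/\delta$ and $d(y,p)\le\ell/\beta^2$, then
$H(y)$ serves the pair. Indeed, let $r$ be the least number $\rho\beta^j$ that
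is at least $\max\{\ell,d(y,p)\}$. Then $\beta r<\ell/\beta^2$, so
$\alpha r<\ell\le r$ and $r\in\mathcal R$. Also $p\in B(y,r)$.
\end{enumerate}

Let $u$ be as in the statement. First, $X_1$ serves every pair $\{u,w\}$ with
$d(u,w)>\alpha\rho$. For distances up to $\rho$ use $H_\delta(v,\rho)$. For
distances up to $4\rho/\delta$ use (ii) with $y=v$. For larger distances
use~(i).

Now take any $p\in B(u,\alpha\rho)$ and $w\notin B(u,\alpha\rho)$, and let
$\ell=d(p,w)$. It suffices to show that $X$ serves $\{p,w\}$. Let $y\in X_1$
be a $\delta$-hub for $\{u,w\}$. Then
\[
\beta\rho+d(y,w)<d(u,y)+d(y,w)\le(1+\delta)d(u,w)\le(\alpha\rho+\ell)/\beta,
\]
so $\ell>g\rho+\beta\,d(y,w)$. If $\ell\le4\rho/\delta$, then $H(y)$ serves
$\{w,p\}$ by (ii). Otherwise $v$ is a $\delta$-hub by (i).
\end{proof}

We call the components in Lemma~\ref{lem:town} the \emph{towns} of
$(v,\rho)$. Every town $T$ satisfies
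\begin{equation}\label{eq:far}
T\subseteq B(v,2\rho)\qquad\text{and}\qquad
d(p,X)>(\beta-\alpha)\rho\quad\text{for all }p\in T .
\end{equation}
Repeating the lemma brings the vertices outside towns as close to the hubs as
we like.

\begin{lemma}\label{lem:sprawl}
Given $B(v,\rho)$ and $0<\tau\le\alpha/2$, one can compute a set $X\ni v$ of
size $(1/\tau)^{O(\log\kappa(\delta))}$, and a partition of the ball into
\emph{town parts} and one \emph{sprawl}, such that:
\begin{enumerate}[noitemsep]
\item each vertex of the sprawl is within $\tau\rho$ of $X$;
\item each town part lies in a ball of radius $\alpha\rho$;
\item if $u$ and $w$ lie in different classes of the partition, then $X$
serves $\{u,w\}$ and $d(u,w)\ge(\beta-\alpha)\tau\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be least with $\beta^t\le\tau$. Put $X_0=\{v\}$ and
$X_{i+1}=\bigcup_{y\in X_i}X(y,\beta^i\rho)$, and let $X=X_t$. These sets
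increase, and $|X|\le\kappa(\delta)^t$.

Suppose $u\in B(v,\rho)$ and $d(u,X)>\tau\rho$. Then for some $i<t$ we have
$d(u,X_i)\le\beta^i\rho$ and $d(u,X_{i+1})>\beta^{i+1}\rho$. So $u$ lies in a
town $T_u\subseteq B(u,\alpha\rho)$ of $(y,\beta^i\rho)$ for some $y\in X_i$.
List the sets $T_u$ in any order, and assign each vertex of the ball to the
first one that contains it. This gives the town parts. The unassigned vertices
form the sprawl. Properties 1 and 2 are immediate.

For Property 3, take the first listed town that contains one of $u,w$. It does
not contain the other, so its hub set $X(y,\beta^i\rho)\subseteq X$ serves the
pair. By~\eqref{eq:far},
$2d(u,w)\ge(1+\delta)d(u,w)>(\beta-\alpha)\beta^i\rho>(\beta-\alpha)\tau\rho$.
\end{proof}

\section{Main Embedding}\label{sec:embed}

We embed a ball $B(v,\rho)$, using a parameter $\tau\le\alpha/2$ chosen later.
For Theorem~\ref{thm:embed} we take a ball that contains $V$.

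\subsection{Embedding Construction}

Let $\rho_i=\alpha^i\rho$, and let $I$ be least with $\rho_I<d_{\min}$. We
build a tree of \emph{clusters}. A cluster $C$ of level $i$ has a center $v_C$
with $C\subseteq B(v_C,\rho_i)$. The root is the given ball. A cluster of
level $I$ consists of its center alone, and for it we put $X_C=\{v_C\}$.

Let $C$ have level $i<I$. Apply Lemma~\ref{lem:sprawl} to $B(v_C,\rho_i)$,
call the resulting set $X_C$, and restrict the partition to $C$. Each nonempty
town part becomes a child of $C$. To split the sprawl, choose $\theta$
uniformly from $[\alpha\rho_i/2,\alpha\rho_i]$ and order $X_C$ uniformly at
random. Assign each sprawl vertex to the first $y\in X_C$ within distance
$\theta$. Such a $y$ exists since $\tau\le\alpha/2$. The vertices assigned to
$y$, if any, form a child with center $y$.

For each cluster $C$, the host graph has a separate copy $y_C$ of each
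$y\in X_C$, with $\pi(y_C)=y$. Let $z_C$ be the copy of $v_C$. For a cluster
$\{u\}$ of level $I$, we identify $z_C$ with $u$. Let $W$ be least with
$\alpha^W\le\tau^2$. Join $z_C$ to every copy that belongs to one of the $W$
nearest proper ancestors of $C$. There are $O(1+\log(\rho/d_{\min}))$ levels,
so the construction takes polynomial time.

\subsection{Tree Decomposition}

Give each cluster a bag that contains its own copies and those of its $W$
nearest proper ancestors. Each edge lies in a bag. A copy belonging to $C$
appears exactly in the bags of $C$ and of its descendants at most $W$ levels
below, and these form a subtree. The width is at most
$(W+1)\max_C|X_C|=(1/\tau)^{O(\log\kappa)}$.

\subsection{Proof of Error Bound}

\begin{lemma}\label{lem:error}
There is a constant $A=A(\alpha)$ with the following property. Let $u\ne w$,
and let $C$ be the deepest cluster containing both, of level $i$. If both lie
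in the sprawl of $C$, then $d_H(u,w)\le d(u,w)+A\tau\rho_i$. Otherwise
$d_H(u,w)\le(1+\delta+A\tau)d(u,w)$.
\end{lemma}

\begin{proof}
We first show that, for $y\in X_C$,
\begin{equation}\label{eq:climb}
d_H(u,y_C)\le d(u,y)+3\tau^2\rho_i/(1-\alpha).
\end{equation}
If $i+W\ge I$, then $u$ is adjacent to $y_C$. Otherwise put $j=i+W$. Walk from
$u$ through the copies of the centers of the clusters that contain $u$, up to
level $j$. The step that reaches level $m$ has length at most $2\rho_m$, so
the walk has length at most $2\rho_j/(1-\alpha)$. Its last vertex is joined to
$y_C$ by an edge of length at most $d(u,y)+\rho_j$. Since
$\rho_j\le\tau^2\rho_i$, we get~\eqref{eq:climb}. The same bound holds
for~$w$.

If both vertices lie in the sprawl, route through a $y\in X_C$ with
$d(u,y)\le\tau\rho_i$. Otherwise they lie in different classes of
Lemma~\ref{lem:sprawl}. In that case route through a $\delta$-hub in $X_C$,
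and bound the additive term using $\tau\rho_i\le2d(u,w)/(\beta-\alpha)$.
\end{proof}

Let $\mathcal E_i(u,r)$ be the event that $u$ and some $w\in B(u,r)$ lie in
the sprawl of the same level-$i$ cluster, but in different children of it.

\begin{lemma}\label{lem:cut}
$\Pr[\mathcal E_i(u,r)]\le\sigma r/\rho_i$, where
$\sigma=O(\log\kappa\cdot\log(1/\tau))$.
\end{lemma}

\begin{proof}
Condition on the level-$i$ cluster $C$ that contains $u$. Let $Y$ be the part
of its sprawl in $B(u,r)$. Sort $X_C$ by distance to $Y$. If $Y$ is split,
consider the first $y$ in the random order with $d(y,Y)\le\theta$. Its ball
misses part of $Y$, so $\theta\in[d(y,Y),d(y,Y)+2r)$. If $y$ is the $m$-th
closest to $Y$, then it also precedes the $m-1$ closer ones in the random
order. For a given $y$ these two events are independent, and have
probabilities at most $4r/(\alpha\rho_i)$ and $1/m$. Summing over $m$ gives
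the bound $4r(1+\ln|X_C|)/(\alpha\rho_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Take $\tau=a(\ep p/\log\kappa)^2$ for a small constant $a=a(\alpha)$. Then
$A\tau\le\ep/3$ and $A\sigma\tau\le(1-\alpha)\ep p$. The case $r=0$ is
trivial. For $r>0$, Lemma~\ref{lem:error} shows that the claimed bound holds
unless $\mathcal E_i(u,r)$ occurs for some $i$ with $A\tau\rho_i>\ep r$. By
Lemma~\ref{lem:cut} and a geometric sum, this has probability at most
$A\sigma\tau/((1-\alpha)\ep)\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expected}]
Let $L=O(\log(\rho/\mu))$ be the number of levels with $\rho_i>\mu$.
Lemmas~\ref{lem:error} and~\ref{lem:cut}, with $r=d(u,w)$, give
\[
\E\,d_H(u,w)\le(1+\delta+A\tau+A\tau\sigma L)\,d(u,w)+A\tau\mu .
\]
Take $\tau=a(\ep/(L\log\kappa))^2$ for a small constant $a$.
\end{proof}

\section{Capacitated Vehicle Routing}\label{sec:vrp}

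\begin{proof}[Proof of Theorem~\ref{thm:vrp}]
Sample $H$ from Theorem~\ref{thm:embed} with $p=\ep/Q$. Add a vertex $s^*$,
and join it to each $u\in V$ by an edge of length $d(u,S)$. The treewidth
grows by at most one. Solve the instance with the single depot $s^*$
by~\ref{f:vrp}.

To map a tour back to $G$, cut it wherever it passes through $s^*$. A piece
that serves clients $u_1,\dots,u_m$ has length at least
$d(u_1,S)+\sum_i d(u_i,u_{i+1})+d(u_m,S)$. So it yields a feasible tour in $G$
that is no longer.

It remains to bound the cost of an optimal solution of $G$ in the new graph.
Legs that start or end at a depot do not get longer. Consider a leg from a
client $u$ to a client $w$. With probability at least $1-p$ we have
$d_H(u,w)\le(1+\ep)d(u,w)$. In any case, the route through $s^*$ has length at
most $d(u,w)+2d(u,S)$. Each client starts one leg, so the expected cost is at
most
\[
(1+\ep)\OPT+2p\sum_{u\text{ client}}d(u,S).
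\]
A tour has at most $Q$ clients, and its length is at least $2d(u,S)$ for each
of them. Hence the sum is at most $Q\cdot\OPT/2$, as in the bound of Haimovich
and Rinnooy Kan~\cite{hk}. The expected cost is at most $(1+2\ep)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
For vehicle routing, let $v$ be the depot and $\rho$ the largest distance from
it to a client. For {\sc Steiner Tree}, let $v$ be a terminal and $\rho$ the
length of a minimum spanning tree of the terminals under $d$. In both cases
$\rho\le2\,\OPT$, and an optimal solution consists of at most $2n$ shortest
paths between vertices of $B(v,\rho)$. Apply Theorem~\ref{thm:expected} with
$\mu=\ep\rho/n$. The treewidth is polylogarithmic in $n$, and the expected
optimum in $H$ is $(1+O(\ep))\OPT$. Apply~\ref{f:js} and map the solution back
by $\pi$.
\end{proof}

\section{Clustering}\label{sec:clustering}

We measure a set of centers by the $\ell_z$-norm of the clients' distances to
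it. Here $z=1,2,\infty$ for {\sc $k$-Median}, {\sc $k$-Means} and
{\sc $k$-Center}.

\subsection{Dynamic Program}\label{sec:dp}

\begin{lemma}\label{lem:dp}
Let $H$ be an $N$-vertex graph with nonnegative edge lengths and a tree
decomposition of width $\omega$. Given a multiset of $n\le N$ clients, a set
of candidate centers, and $k$, one can find a $(1+\ep)$-approximate set of at
most $k$ centers in time $f(\omega,\ep)\cdot\poly$.
\end{lemma}

\begin{proof}
Assume $\ep\le1/2$ and apply~\ref{f:bh}. Join any two vertices of a common bag
by an edge whose length is their distance. A shortest path meets, in order,
the separators along the tree path between the bags of its ends. So any two
vertices are now joined by a shortest path with at most $q=O(\log N)$ edges.

By trying powers of two, assume we know $U$ with $\opt\le U\le2\,\opt$. If
$\opt=0$, take $U$ smaller than every positive distance. Put $\mu=\ep U/n$.
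Let $\Gamma$ be the set of numbers $\mu(1+\ep/q)^i\le10U$, $i\ge0$. A labeling
$a:V(H)\to\Gamma\cup\{\infty\}$ is \emph{valid} for a set $Z$ if each vertex
$x\notin Z$ with a finite label has a neighbor $y$ with $a(x)>a(y)+d_H(x,y)$.
Induction on the labels shows that then $a(x)\ge d_H(x,Z)$.

Let $Z$ be optimal, and give its vertices the label $\mu$. For $x\notin Z$
with $d_H(x,Z)\le U$, take a shortest path to $Z$ with fewest edges, and let
$y$ follow $x$ on it. Give $x$ the least label that exceeds $a(y)+d_H(x,y)$.
Give all other vertices the label $\infty$. Induction on the number of edges
gives $a(x)\le e^\ep(d_H(x,Z)+\mu)\le10U$. So some valid labeling has norm at
most $e^\ep(\opt+\ep U)$ on the clients.

A valid labeling of least norm can be found by dynamic programming. For each
vertex of a bag, a state records its label, whether it is in $Z$, and whether
the required neighbor has been seen. It also records the number of centers
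used so far. This takes time $|\Gamma|^{O(\omega)}\poly$. Finally,
$|\Gamma|=O(\ep^{-1}\log^2(N/\ep))$ and $(\log N)^{O(\omega)}\le f(\omega)N$.
\end{proof}

\subsection{{\sc $k$-Center}}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Sample $H$ from Theorem~\ref{thm:embed} with $p=1/(2k)$. With probability at
least $1/2$, its bound holds for all $k$ balls of radius $\OPT$ around the
optimal centers. Those centers then have cost at most $(1+\ep)\OPT$ in $H$.
Apply Lemma~\ref{lem:dp} with $V$ as both the clients and the candidates.
\end{proof}

\subsection{{\sc $k$-Median} and {\sc $k$-Means}}\label{sec:median}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $z\in\{1,2\}$ and write $\|\cdot\|$ for the $\ell_z$-norm. Compute a
constant-factor solution $L$ by~\ref{f:const}, and let $O$ be optimal. We may
assume $|L|=|O|=k$. For a client $u$, put $\ell_u=d(u,L)$ and $o_u=d(u,O)$,
and let $L(u)$ and $O(u)$ be nearest centers. Then $\|\ell\|=O(\|o\|)$.

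\emph{The algorithm.} Sample $H$ from Theorem~\ref{thm:embed} with both
parameters equal to $\ep^2$. Call $(u,r)$ \emph{good} if
$d_H(u,w)\le d(u,w)+\ep^2r$ for all $w\in B(u,r)$. If $(u,\ell_u/\ep)$ is not
good, move the client $u$ to $L(u)$. Let $u'$ be the position of $u$
afterwards. Let $m_u=\ell_u$ if $u$ was moved, and $m_u=0$ otherwise. Solve
the moved instance in $H$ by Lemma~\ref{lem:dp}, with candidates $V$.

We will use the following consequence of Jensen's inequality. If each
coordinate of a fixed vector $x$ is kept with probability at most $\ep^2$, and
is otherwise set to zero, then the expected norm is at most $\ep\|x\|$. In
particular $\E\|m\|\le\ep\|\ell\|$. Moving the clients back adds at most
$\|m\|$ to the cost. So it suffices to exhibit $k$ centers whose expected cost
in the moved instance is $(1+O(\ep))\|o\|$.

\emph{A comparison solution.} Map each center of $O$ to a nearest center of
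$L$. If $f\in L$ has a preimage, let $\psi(f)$ be its preimage closest to $f$.
Extend $\psi$ arbitrarily to a bijection $L\to O$, independently of $H$. Call
$f\in L$ \emph{bad} if $(f,3d(f,O))$ is not good. Obtain $O'$ from $O$ by
deleting $\psi(f)$ for every bad $f$, and then adding every bad $f$. Then
$|O'|\le k$, and each center of $O$ is deleted with probability at most
$\ep^2$.

Suppose $x\in O$ is mapped to $f$. One of $f$ and $\psi(f)$ lies in $O'$, and
$d(f,\psi(f))\le d(f,x)$. Hence $d(x,O')\le2d(x,L)$. For any vertex $u$,
taking $x=O(u)$ gives
\begin{equation}\label{eq:swap}
d(u,O')\le
\begin{cases}
o_u&\text{if $O(u)$ is not deleted},\\
o_u+2(o_u+\ell_u)&\text{always}.
\end{cases}
\end{equation}
In particular $d(f,O')\le3d(f,O)$ for $f\in L$. Therefore
\begin{equation}\label{eq:f}
d_H(f,O')\le d(f,O')+3\ep^2d(f,O)\qquad(f\in L),
\end{equation}
since either $f$ is bad and lies in $O'$, or $(f,3d(f,O))$ is good.

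\emph{Its cost.} Fix a client $u$ and let $f=L(u)$. Note that
$d(f,O)\le\ell_u+o_u$ and $d(f,O')\le\ell_u+d(u,O')$. There are three cases.
\begin{itemize}[noitemsep]
\item If $u$ was moved, then~\eqref{eq:f} gives
$d_H(u',O')\le d(u,O')+m_u+3\ep^2(\ell_u+o_u)$.
\item If $u$ was not moved and $d(u,O')\le\ell_u/\ep$, then
$d_H(u,O')\le d(u,O')+\ep\ell_u$.
\item If $u$ was not moved and $\ell_u<\ep\,d(u,O')$, route through $f$. Since
$d_H(u,f)\le(1+\ep)\ell_u$, inequality~\eqref{eq:f} gives
$d_H(u,O')\le(1+3\ep)d(u,O')+3\ep^2(\ell_u+o_u)$.
\end{itemize}
So in every case $d_H(u',O')\le(1+3\ep)d(u,O')+3\ep(\ell_u+o_u)+m_u$.
By~\eqref{eq:swap}, the expected norm of $d(\cdot,O')$ is at most
$\|o\|+2\ep\|o+\ell\|$. The expected cost of $O'$ in the moved instance is
therefore $(1+O(\ep))\|o\|$.
\end{proof}

\section{Traveling Salesman}\label{sec:tsp}

We prove Theorem~\ref{thm:tsp} by a reduction to doubling metrics. Let $\ep$
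be small enough in terms of $\alpha$, and put
\[
C=2/\ep,\qquad\delta=\ep^2(\beta-\alpha)/2,\qquad\kappa=\kappa(\delta),\qquad
D=96\kappa/(\alpha\delta),\qquad\Lambda=\lceil D/(\ep\beta)\rceil .
\]
In this section an \emph{edge} is any pair of vertices, with length given by
$d$, and $|J|$ is the total length of a multigraph $J$.

Let $r_j=\beta^{-j}$ for $j\in\mathbb Z$. Put $N_j=V$ when $4r_j<d_{\min}$.
For larger $j$, let $N_j$ be a maximal subset of $N_{j-1}$ whose pairwise
distances exceed $4r_j$.

\subsection{The Algorithm}

We keep a set of \emph{current} terminals, which only shrinks. We go through
the scales $j$ in increasing order, from one with $r_j<d_{\min}$ to one with
$r_j$ at least the diameter. At each scale we process every $v\in V$ as
follows.

Let $X=X(v,r_j)$. A town of $(v,r_j)$ is \emph{occupied} if it contains a
current terminal $u\in B(v,r_j)$ with $d(u,X)>\beta r_j$. If at most
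$\Lambda+2$ towns are occupied, do nothing. Otherwise perform a
\emph{removal step}.
\begin{enumerate}[noitemsep]
\item Spare the occupied town that meets $N_j$, if there is one.
By~\eqref{eq:far} there is at most one.
\item Spare one more occupied town, and fix in it a current terminal
$x\in B(v,r_j)$.
\item For each other occupied town $T$, let $K_T$ be the set of current
terminals in $T$. Record the instance on $K_T\cup\{*\}$ obtained by
contracting $X$ to a point $*$. Its metric is
\[
d_T(p,*)=d(p,X),\qquad d_T(p,q)=\min\{d(p,q),\ d(p,X)+d(q,X)\}.
\]
Then delete $K_T$ from the current terminals.
\end{enumerate}
Let $\opt_T$ be the optimum of the instance recorded for $T$. Then
$\opt_T\ge2\beta r_j$. At least $\Lambda$ towns are removed in a step, so
\begin{equation}\label{eq:dense}
Dr_j\le\ep\sum_{T\text{ removed in the step}}\opt_T .
\end{equation}
Let $K_0$ be the final set of current terminals, and $\opt_0$ its optimum.

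\begin{lemma}\label{lem:doubling}
The metric on $K_0$ and all recorded instances have doubling constant
$(\kappa+\Lambda)^{O(1)}$.
\end{lemma}

\begin{proof}
Once $(v,r_j)$ has been processed, it has at most $\Lambda+2$ occupied towns
at all later times. So the current terminals in $B(v,r_j)$ are covered by
$\kappa+\Lambda+2$ balls of radius $r_{j-1}$. This also holds below the first
scale, where balls are single vertices.

Suppose all scales up to $j$ have been processed, and $r\le r_j$. Applying the
covering $O(1)$ times, the current terminals in any ball of radius $r$ are
covered by $M=(\kappa+\Lambda)^{O(1)}$ balls of radius $r/4$. A set $K_T$
recorded at scale $j$ lies in a ball of radius $\alpha r_j=r_{j-3}$, and $K_0$
lies in a ball of the last scale. So for these sets the covering bound holds
for every $r$. Moving the centers of the covering balls into the set doubles
their radius. This proves the claim for $K_0$.

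A ball of radius $r$ under $d_T$ lies in the union of $\{*\}$ and at most
$\kappa+1$ balls of radius $r$ under $d$. Since $d_T\le d$, the doubling
constant of $d_T$ is at most $(\kappa+1)M+1$.
\end{proof}

Solve all these instances within $1+\ep$ by~\ref{f:tsp}, repeating each run to
make failure unlikely. Consider one removal step. Undoing the contraction
turns its tours into a multigraph in which every deleted terminal has even
degree and is connected to $X$. Join $x$ to each $y\in X$ by one or two edges,
so that all degrees become even. This adds at most $Dr_j$ to the length. The
result is connected, and contains $x$ and the terminals deleted in the step.

The terminal $x$ is deleted later or belongs to $K_0$. So these multigraphs
and the tour of $K_0$ together form a connected Eulerian multigraph containing
all terminals. By~\eqref{eq:dense}, its length is at most
\begin{equation}\label{eq:alg}
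(1+2\ep)\Big(\opt_0+\sum_T\opt_T\Big),
\end{equation}
where the sum is over all removed towns.

\subsection{Proof of Error Bound}

Call an edge $pq$ \emph{$j$-legal} if, for every $i\ge j$, either
$d(p,q)\le Cr_i$ or $p,q\in N_i$. As with the net-respecting tours
of~\cite{bgk}, this keeps long edges away from the removed towns.

\begin{lemma}\label{lem:legal}
Any two vertices $u,w$ are joined by a path of length
$(1+O(\ep))d(u,w)\le2d(u,w)$ whose edges are $j$-legal for every $j$.
\end{lemma}

\begin{proof}
Choose $u_i\in N_i$ with $u_i=u$ for small $i$ and $d(u_{i-1},u_i)\le4r_i$.
Choose $w_i$ in the same way. Let $m$ be largest with $r_m\le\ep\,d(u,w)$. The
path $u,\dots,u_m,w_m,\dots,w$ has length at most $d(u,w)+16r_m/(1-\beta)$.

The edge $u_{i-1}u_i$ has both ends in $N_{i'}$ for $i'<i$, and has length at
most $4r_{i'}$ for $i'\ge i$. The same holds for $w_{i-1}w_i$. The edge
$u_mw_m$ has both ends in $N_i$ for $i\le m$, and has length at most
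$2d(u,w)<Cr_i$ for $i>m$.
\end{proof}

\begin{lemma}\label{lem:split}
$\opt_0+(1-2\ep)\sum_T\opt_T\le(1+O(\ep))\OPT$.
\end{lemma}

\begin{proof}
We maintain a connected Eulerian multigraph $J$ that contains the current
terminals and has only $j$-legal edges, where $j$ is the current scale. At the
start, Lemma~\ref{lem:legal} gives one with $|J|\le(1+O(\ep))\OPT$. At the
end, $|J|\ge\opt_0$. So it suffices to show that each removal step lets us
shorten $J$ by $(1-2\ep)\sum\opt_T$, summed over the towns removed in that
step.

Consider a removal step at $(v,r_j)$. Let $pq$ be an edge of $J$ with $p$ in a
removed town $T$ and $q\notin T$. Since $T$ avoids $N_j$, we have
$d(p,q)\le Cr_j$. Replace $pq$ by $py$ and $yq$, where $y\in X$ is a
$\delta$-hub for the pair. By~\eqref{eq:far}, $y$ lies in no town, and the
length grows by at most
\[
\delta Cr_j=\ep(\beta-\alpha)r_j\le\ep\,d(p,y).
\]
It follows that $d(y,q)\le d(p,q)\le Cr_j$, so $yq$ is $j$-legal.

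After all these replacements, let $J_T$ consist of the edges with an end in
the removed town $T$, and let $J_0$ consist of the remaining edges. The sets
$J_T$ are disjoint, and
\[
|J_0|\le|J|-(1-\ep)\sum|J_T| .
\]
The multigraph $J$ is connected and contains $x\notin T$, and every edge of
$J_T$ that leaves $T$ ends in $X$. So contracting $X$ turns $J_T$ into a
connected Eulerian multigraph containing $K_T$ and $*$. Hence
$|J_T|\ge\opt_T$.

Every component of $J_0$ meets $X$, and all its vertices of odd degree lie in
$X$. Every remaining terminal lies in $J_0$ or in $X$. For each
$y\in X\setminus\{v\}$, add one or two copies of the $y$-to-$v$ path from
Lemma~\ref{lem:legal}, so that all degrees become even. This restores the
invariant, and adds at most $4\kappa\cdot24r_j/(\alpha\delta)=Dr_j$ to the
length. Now apply~\eqref{eq:dense}.
\end{proof}

Lemma~\ref{lem:split} and~\eqref{eq:alg} bound the length of the output by
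$(1+O(\ep))\OPT$. There are polynomially many scales and at most $n$ recorded
instances. This proves Theorem~\ref{thm:tsp}.

\section{Hardness Below the Threshold}\label{sec:hard}

Fix $c<2$, and a rational $\lambda$ with $\max\{c/2,3/4\}<\lambda<1$. Let $F$
be a bipartite graph with sides $P$ and $R$ and edges of length $1$. Obtain
$G_F$ by adding two vertices $a$ and $b$. Join $a$ to all of $P$, and $b$ to
all of $R$, by edges of length $\lambda$. Join $a$ to $b$ by an edge of
length~$1$.

\begin{lemma}\label{lem:hd2}
The $c$-highway dimension of $G_F$ is at most $2$.
\end{lemma}

\begin{proof}
If $r\le1$, then $cr<2\lambda$, so $B(v,cr)$ contains only $v$ and neighbors
of $v$. As $G_F$ is bipartite, every edge in this ball is incident to $v$.

If $r>1$, then $\{a,b\}$ meets every shortest path longer than $r$. Indeed, a
path of that length that avoids $a$ and $b$ has two consecutive edges of $F$.
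Their outer ends are at distance at most $2\lambda<2$, so it is not a shortest
path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an $N$-vertex instance $F_0$ of~\ref{f:gap}. Replace each vertex $v$ by a
path $v^1v^2v^3v^4$, and each edge $uv$ by the edges $u^4v^1$ and $v^4u^1$.
The resulting graph $F$ is bipartite and has $4N$ vertices. If $F_0$ is
Hamiltonian, so is $F$.

Suppose $F$ is covered by $t$ disjoint paths. If the cover omits an edge of
$v^1v^2v^3v^4$, then $v^2$ or $v^3$ is the end of a path. This happens for at
most $2t$ vertices $v$. Deleting their copies leaves at most $9t$ paths, each
of which projects to a path of $F_0$. So $F_0$ is covered by at most $11t$
disjoint paths.

Nonadjacent vertices of $F$ are at distance at least $3/2$ in $G_F$. In the
negative case, a cyclic order of $V(F)$ has at least $\gamma N/11$
nonadjacent consecutive pairs, for large $N$. So every closed walk through
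$V(F)$ has length at least $4N+\gamma N/22$. In the positive case, there is a
closed walk through all of $G_F$ of length $4N+O(1)$. This is the gap for
{\sc Traveling Salesman}.

For vehicle routing, let $a$ be the depot and give each vertex of $F$ demand
one. The tours of a solution together form a closed walk through $V(F)$, so
the same lower bound holds in the negative case. In the positive case, cutting
the Hamiltonian cycle into pieces gives cost at most
$4N+4\lceil4N/Q_0\rceil$. Take $Q_0=\lceil1000/\gamma\rceil$.
\end{proof}

\appendix
\section{Definitions of highway dimension}\label{sec:defs}

We check that each definition implies Definition~\ref{def:ah}. Let
$u\in B(v,r)$ and $\alpha r<d(u,w)\le r$. Every shortest $u$-to-$w$ path lies
in $B(v,2r)$, and each of its vertices is a $\delta$-hub for every $\delta$.

\begin{itemize}
\item \emph{Definition~\ref{def:hd} with $c>2$.} This includes the definitions
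of 2010~\cite{afgw} and 2018~\cite{ffkp}. Take $\alpha=2/c$ and apply the
definition at scale $2r/c$. Its ball is $B(v,2r)$.

\item \emph{The definition of 2011~\cite{adfgw11}.} It asks for $\eta$
vertices that meet all shortest paths with length in $(s,2s]$ that intersect
$B(v,2s)$. Take $\alpha=1/2$ and $s=r/2$.

\item \emph{The definition of 2016~\cite{adfgw16}.} Dimension $\eta$ in this
sense implies dimension $O(\eta^2)$ in the sense of 2010~\cite{ffkp}.

\item \emph{The definition of 2025~\cite{ff}.} It provides $h(\delta)$
vertices for the ball $B(v,(4+8\delta)s)$. They include a $\delta$-hub for
every pair at distance more than $s$ that has a shortest path inside the ball.
Take $\alpha=1/2$ and $s=r/2$.
\end{itemize}

\end{document}
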